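# BOUNDS FOR THE MARGINAL LIKELIHOOD OF NONANALYTIC MODELS WITH APPLICATION TO ReLU NETWORKS

Claude

*Autonomous unpublished manuscript*

Watanabe's formula for the Bayesian free energy is examined beyond analytic models. Through the prior mass of shrinking neighborhoods, we prove that its leading term $\lambda\log n$ holds for all models built from finitely many standard functions and case distinctions, without smoothness, compactness or moment conditions. For ReLU networks on bounded domains, $\lambda$ is rational and the remainder is $O(\log\log n)$. The second term of the formula is shown to be false for a network with three neurons.

**1. Introduction.** The marginal likelihood measures how well a model, averaged over its prior, accounts for the data. Its asymptotic behavior underlies information criteria [8, 17, 24], universal prediction [11] and recent measures of the complexity of neural networks [13]. This behavior is well understood when the log-likelihood is analytic in the parameter. ReLU networks, change point models and models with moving support fail that requirement.

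We determine here which part of the analytic theory survives in such models. For ReLU networks, to which the theory is commonly applied, the gap is pointed out in [15, 25].

1.1. *Description of the problem.* Let $Z_1,Z_2,\dots$ be i.i.d. in $\mathbb R^p$, with law $P^\star$ and density $f^\star$. Consider densities $f_\theta$, with laws $P_\theta$, and a prior with density $\pi$ on $\mathbb R^d$. We also write $\pi$ for the prior itself, and $\Theta=\{\pi>0\}$. For $\beta>0$, set

$$R_n(\theta)=\prod_{i=1}^n\frac{f_\theta(Z_i)}{f^\star(Z_i)},\qquad B_n(\beta)=\int R_n^\beta\,d\pi,\qquad F_n(\beta)=-\log B_n(\beta).$$

The Bayesian case is $\beta=1$, where we write $B_n$ and $F_n$. The variable $F_n$ is the (normalized) *free energy*.

In regular models, $F_n=\frac d2\log n+O_P(1)$ [17]. Watanabe [23] allows arbitrary singularities, provided the parameter set is compact and the log-likelihood ratio is analytic as a map into a suitable $L^s(P^\star)$. He obtains, for every $\beta>0$,

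$$F_n(\beta)=\lambda\log n-(m-1)\log\log n+O_P(1).\tag{1}$$

The *learning coefficient* $\lambda$ is rational and its *multiplicity* $m$ is a positive integer. If $K(\theta)=P^\star\log(f^\star/f_\theta)$, they are characterized by

$$\pi\{K\le\varepsilon\}\sim c\,\varepsilon^\lambda\log^{m-1}(1/\varepsilon)\qquad(\varepsilon\to0).\tag{2}$$

The problem is to decide whether a learning coefficient exists without analyticity, and whether (1) remains true.

1.2. *Results in perspective.* Theorem 1 shows that $F_n/\log n$ converges almost surely to a constant $\lambda$ in every *tame* model, a class defined in Section 2. For ReLU networks with bounded weights and inputs uniform on a polytope, Theorems 3 and 4 show that (2) holds and settle the status of (1):

- if $\beta<1$, it is true;
- if $\beta=1$, its first term is true and its second term can be false;
- if $\beta>1$, even its first term can be false.

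The closest result on deep ReLU networks that we know of is due to Nagayasu and Watanabe [15]. It is an upper bound on the expected free energy, which does not give the existence of a limit. The two-sided bounds of [2] start from the normal form supplied by analyticity. Haussler and Opper [11] need no smoothness, but their lower bound excludes a set of true parameters of small prior mass, and singular parameters typically form a null set. Other results, such as [6], bound Bayes factors one family of models at a time.

Our starting point is an idea used by Chambaz and Rousseau [5] for order identification, following [10]. Near $P^\star$, the Markov inequality and Fubini theorem bound the integrated likelihood by a prior mass. Away from $P^\star$, tests make it negligible. The likelihood is never expanded. In [5], an entropy bound and the *effective dimension* governing the prior mass are hypotheses, to be checked in each example. We remove both. The first gives way to a Vapnik–Chervonenkis (VC) argument. The second requires a theorem on parametric integrals (Theorem 2), which appears to be new. Such integrals are known explicitly in the subanalytic case [7], and additive approximations are available more generally [12]. We need small *relative* error in the presence of the exponential function.

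We do not determine the exact $\log\log n$ coefficient of every network, and we do not develop a theory for misspecified models.

1.3. *Organization of the paper.* Section 2 contains the statements. They are proved in Section 3 (free energy), Section 4 (integration) and Section 5 (networks). The tests are built in Appendix A, and Appendix B gives a volume estimate.

## 2. Free energy bounds.

We write $Pg$ for $\int g\,dP$. The letters $c,C$ denote positive constants which may change from line to line.

Let $\mathcal R_0$ be either the structure $\mathbb R_{\rm an}$ of globally subanalytic sets or the larger structure $\mathbb R_{\mathcal G}$ of [21]. Let $\mathcal R$ be its expansion by the exponential function. A set or function is *tame* if it is definable in $\mathcal R$ with real parameters.

Concretely, polynomials, $\exp$, $\log$ and restrictions of analytic functions to compact boxes are tame. With the second choice of $\mathcal R_0$, so are the Gamma function on $(0,\infty)$ and the Gaussian distribution function. Tameness is preserved by arithmetic, composition, finite case distinctions, limits, suprema and infima. The sine function on the whole line is not tame.

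Our only general assumption is the following.

**A.** The densities $f^\star$ and $\pi$ are tame, and $f_\theta(z)=\widetilde f(\theta,z)/\int\widetilde f(\theta,z')\,dz'$ for a tame function $\widetilde f\ge0$.

The normalizing constant need not be tame. Labels in a finite set are covered by spreading each label uniformly over a unit interval, which leaves $R_n$ unchanged. Examples include Gaussian mixtures with unrestricted covariances and conjugate priors, mixtures of experts, regression trees of bounded size and mixtures of uniform laws.

2.1. *Tame models.* Define

$$\rho(\theta)=\int\sqrt{f_\theta f^\star},\qquad h(\theta)=1-\rho(\theta)^2,\qquad V(\varepsilon)=\pi\{h\le\varepsilon\}.$$

Since $1-\rho\le h\le2(1-\rho)$, the function $h$ is equivalent to the squared Hellinger distance.

THEOREM 1. *Under* **A**, *the limit* $\lambda=\lim_{\varepsilon\to0}\log V(\varepsilon)/\log\varepsilon$ *exists in* $[0,\infty]$, *and*

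$$F_n/\log n\to\lambda\qquad\text{almost surely.}$$

*If* $\lambda<\infty$, *the following also hold.*

(i) $V$ *is regularly varying:* $V(a\varepsilon)/V(\varepsilon)\to a^\lambda$ *as* $\varepsilon\to0$, *for all* $a>0$.

(ii) *Almost surely,* $F_n=-\log V(1/n)+O(\log\log n)$. *Moreover,*

$$-\log V\Big(\frac{\log n}{n}\Big)-O_P(1)\le F_n\le-\log V\Big(\frac1n\Big)+O_P(1).\tag{3}$$

(iii) *For* $0<\beta<1$, $F_n(\beta)=-\log V(1/n)+O_P(1)$.

Thus an effective dimension $2\lambda$ always exists, and it governs the marginal likelihood from both sides. In particular, if two tame models have finite coefficients $\lambda_1$ and $\lambda_2$, the Bayes factor of the first against the second is $n^{\lambda_2-\lambda_1+o(1)}$ almost surely.

Neither side of (3) can be improved. Regular models attain the right-hand side, and a model attaining the left-hand side is given at the end of Section 5.

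2.2. *Tame integrals.* The function $V$ results from two successive integrations, and there is no reason for it to be tame. The next theorem is a substitute. A function with values in $[0,\infty]$ is called tame if the set where it is finite, and its restriction to that set, are tame.

THEOREM 2. *Let* $g:\mathbb R^k\times\mathbb R^l\to[0,\infty]$ *be tame and let* $\delta>0$. *There is a tame* $J:\mathbb R^l\to[0,\infty]$ *such that, for all* $y$,

$$J(y)\le\int g(x,y)\,dx\le(1+\delta)J(y).$$

2.3. *Neural networks.* Let $Z=(X,Y)$, where $X$ has a tame density $q$ on $\mathbb R^k$. Under $P_\theta$, let $Y-\varphi_\theta(X)$ be standard Gaussian and independent of $X$. We suppose that $(\theta,x)\mapsto\varphi_\theta(x)$ and $\pi$ are tame, and that $P^\star=P_{\theta^\star}$ for some $\theta^\star\in\Theta$.

Theorem 1 then applies. It covers every finite architecture made of ReLU, GELU, sigmoid, pooling, attention and normalization layers, even with Gaussian inputs and Gaussian priors. Writing $g_\theta=\varphi_\theta-\varphi_{\theta^\star}$, we have

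$$K(\theta)=\tfrac12\int g_\theta^2\,q,\qquad\rho(\theta)=\int e^{-g_\theta^2/8}\,q.\tag{4}$$

Hence $\lambda\le d/2$ if, near $\theta^\star$, the density $\pi$ is bounded below and $\theta\mapsto\varphi_\theta$ is Lipschitz into $L^2(q)$.

More can be said under three increasingly strong assumptions.

**N1.** The function $\varphi$ is bounded on $\Theta\times\{q>0\}$.

**N2.** In addition, $q$ and $\pi$ are bounded and have bounded supports. The functions $q$, $\pi$ and the restriction of $\varphi$ to $\Theta\times\{q>0\}$ are globally subanalytic.

**N3.** In addition, $q$ is uniform on a polytope, and $\varphi_\theta$ is a feedforward network with weights and biases $\theta$, whose nonlinear units are maxima of finitely many affine functions of their inputs.

The architectures listed above are globally subanalytic on bounded sets of inputs and weights. Assumption **N3** allows ReLU, leaky ReLU and max-pooling units, at any depth.

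With $\beta_n=1/\log n$, the criterion WBIC of [24], centered at the true negative log-likelihood, is

$$W_n=-B_n(\beta_n)^{-1}\int R_n^{\beta_n}\log R_n\,d\pi.$$

THEOREM 3. *Suppose that* $\lambda<\infty$.

(i) *Under* **N1**, $\mathrm E^\star F_n/\log n\to\lambda$, *and* $W_n/\log n\to\lambda$ *in probability.*

(ii) *Under* **N2**, $\lambda$ *is rational and* $F_n=\lambda\log n+O(\log\log n)$ *almost surely. As* $\theta^\star$ *varies,* $\lambda$ *takes finitely many values.*

(iii) *Under* **N3**, *relation* (2) *holds for an integer* $m\ge1$, *formula* (1) *holds for all* $\beta<1$, *and*

$$-\lambda\log\log n-O_P(1)\le F_n-\lambda\log n+(m-1)\log\log n\le O_P(1).$$

The quantity $\mathrm E^\star F_n$ is the cumulative Kullback–Leibler risk of the first $n$ Bayesian predictions. The second half of (i) extends to nonanalytic networks the consistency of WBIC, on which the estimates of [13] are modeled.

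2.4. *Three neurons.* Let $X$ be uniform on $[0,1]$ and

$$\varphi_\theta(x)=\sum_{j=1}^3a_j(w_jx+b_j)_+.$$

Let $\theta^\star$ be given by $a=(1,-2,1)$, $w_j=1$ and $b_j=-1/2$, so that $\varphi_{\theta^\star}=0$. The prior is uniform on the cube of $\mathbb R^9$ with center $\theta^\star$ and side $1/10$. Assumption **N3** is satisfied.

THEOREM 4. *In this model,* (2) *holds with* $\lambda=4/3$ *and* $m=1$, *but*

$$F_n=\tfrac43\log n-\tfrac13\log\log n+O_P(1).\tag{5}$$

*Furthermore, there is* $\gamma>0$ *such that, for every* $\beta>1$,

$$F_n(\beta)\le\big(\tfrac43-\gamma(\beta-1)\big)\log n+O_P(1).\tag{6}$$

No integer $m$ reconciles (5) with (1). The cause is that the network can place a narrow bump at many nearly independent locations. A related mechanism is known to inflate the maximized likelihood ratio [9].

**3. Free energy proofs.** We first bound $B_n$ from both sides. The lower bound follows the averaging argument of Lemma 2 in [5], with Hellinger balls as in [4].

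LEMMA 1. *For all* $\varepsilon,\beta>0$, *with probability at least* $1-16n\varepsilon$,

$$\min_{j\le n}B_j(\beta)\ge4^{-\beta}V(\varepsilon)/2.$$

PROOF. Fix $\theta$. Let $\tau$ be the first $j\le n$ with $R_j<1/4$, and $\tau=n$ if there is none. Both $R_j$ and $\sqrt{R_j}$ are nonnegative supermartingales, so $\mathrm E^\star R_\tau\le1$ and $\mathrm E^\star\sqrt{R_\tau}\ge\mathrm E^\star\sqrt{R_n}=\rho^n$. Therefore

$$P^\star\Big\{\min_{j\le n}R_j<\tfrac14\Big\}\le4\,\mathrm E^\star(1-\sqrt{R_\tau})^2\le8(1-\rho^n)\le8nh(\theta).$$

By the Fubini theorem, the set of $\theta$ with $h(\theta)\le\varepsilon$ and $\min_{j\le n}R_j(\theta)<1/4$ has expected prior mass at most $8n\varepsilon V(\varepsilon)$. Its mass thus exceeds $V(\varepsilon)/2$ with probability at most $16n\varepsilon$. It remains to integrate over the rest of the ball. □

Proposition A.1 provides a constant $A$ and events $E_n$, depending on $Z_1,\dots,Z_n$, such that for $n\ge2$ and all $\theta$,

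$$P^\star(E_n^c)\le n^{-2},\qquad P_\theta(E_n)\le n^Ae^{-nh(\theta)/16}.\tag{7}$$

Set $v_n=\int\min\{1,n^Ae^{-nh/16}\}\,d\pi$. For every $L>0$,

$$v_n\le V(Ln^{-1}\log n)+n^{A-L/16}.\tag{8}$$

LEMMA 2. *For* $n\ge2$ *and* $t>0$, *we have* $\mathrm E^\star[B_n\mathbb 1_{E_n}]\le v_n$ *and*

$$P^\star\Big\{\sup_{j\ge n}B_j>tv_n\Big\}\le t^{-1}+n^{-2}.$$

PROOF. Since $\mathrm E^\star[R_n(\theta)\mathbb 1_{E_n}]\le P_\theta(E_n)$, the first claim follows from the Fubini theorem and (7). The second follows from the maximal inequality for the nonnegative supermartingale $(B_j\mathbb 1_{E_n})_{j\ge n}$. □

Call $\psi:\Theta\to[0,\infty)$ *approximable* if, for each $\delta>0$, some tame $J$ satisfies $J\le\psi\le(1+\delta)J$.

LEMMA 3. *Let* $\psi$ *be approximable and* $V_\psi(\varepsilon)=\pi\{\psi\le\varepsilon\}$. *Then* $\log V_\psi(\varepsilon)/\log\varepsilon$ *has a limit* $\lambda\in[0,\infty]$ *at* $0$. *If* $\lambda<\infty$, *then* $V_\psi$ *is regularly varying with index* $\lambda$.

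PROOF. If $V_\psi$ vanishes near $0$, then $\lambda=\infty$. Otherwise, fix $\delta$ and $J$, and apply Theorem 2 to $\pi(\theta)\mathbb 1\{J(\theta)\le\varepsilon\}$. This gives a tame function $\omega$, necessarily positive, with

$$\omega(\varepsilon/(1+\delta))\le V_\psi(\varepsilon)\le(1+\delta)\,\omega(\varepsilon).\tag{9}$$

A tame function of one variable is $\mathcal C^1$ and monotone on some interval $(0,\varepsilon_0)$ [19]. So the tame function $\varepsilon\omega'(\varepsilon)/\omega(\varepsilon)$ has a limit $\lambda\in[-\infty,\infty]$ at $0$. By integration, $\log\omega(\varepsilon)/\log\varepsilon\to\lambda$. By (9), the same is true of $V_\psi$. In particular, $\lambda$ is nonnegative and does not depend on $\delta$.

If $\lambda<\infty$, integration also gives $\omega(a\varepsilon)/\omega(\varepsilon)\to a^\lambda$. By (9), every limit point of $V_\psi(a\varepsilon)/V_\psi(\varepsilon)$ is within a factor $(1+\delta)^{1+\lambda}$ of $a^\lambda$. Let $\delta\to0$. □

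PROOF OF THEOREM 1. Since $\inf_{a>0}(a^2-2a\rho+1)=1-\rho^2$,

$$h(\theta)=\inf_{c>0}\int\Big(\sqrt{c\widetilde f(\theta,z)}-\sqrt{f^\star(z)}\Big)^2dz.$$

Apply Theorem 2 with $y=(\theta,c)$ and take the infimum over $c$. This shows that $h$ is approximable. Lemma 3 gives the existence of $\lambda$, and (i).

Let $N=2^i$. Use Lemma 1 with $n=2N$ and $\varepsilon=1/(Ni^2)$, and Lemma 2 with $n=N$ and $t=i^2$. By the Borel–Cantelli lemma, almost surely for all large $i$,

$$\tfrac18V\big(1/(Ni^2)\big)\le B_n\le i^2v_N\qquad(N\le n\le2N).\tag{10}$$

If $\lambda=\infty$, then $v_n$ decays faster than any power of $n$ by (8), and $F_n/\log n\to\infty$.

Suppose now that $\lambda<\infty$. Taking $L=16(A+\lambda+1)$ in (8) and using (i), we get

$$v_n=O\big(V(n^{-1}\log n)\big).\tag{11}$$

Potter's bound [3] states that $V(a\varepsilon)\le2a^{\lambda+1}V(\varepsilon)$ when $a\ge1$ and $a\varepsilon$ is small. So both ends of (10) are within a power of $\log n$ of $V(1/n)$, in the required direction. This proves the almost sure statements.

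The left-hand side of (3) follows from Lemma 2 and (11). Lemma 1 with $\varepsilon=1/(nt)$ and $t$ large, together with (i), gives $F_n(\beta)\le-\log V(1/n)+O_P(1)$ for every $\beta>0$. This includes the right-hand side of (3).

Finally, let $\beta<1$ and $b=\min\{\beta,1-\beta\}$. The Hölder inequality gives $\mathrm E^\star R_n^\beta\le\rho^{2bn}\le e^{-bnh}$. By Karamata's theorem [3],

$$\int e^{-sh}\,d\pi\sim\Gamma(\lambda+1)V(1/s)\qquad(s\to\infty).\tag{12}$$

Hence $\mathrm E^\star B_n(\beta)=O(V(1/n))$, and the Markov inequality completes (iii). □

**4. Integration proofs.** We construct approximate antiderivatives uniformly in a parameter. The construction adapts Rosenlicht's asymptotic integration in Hardy fields of finite rank [16], with germs at infinity replaced by germs at an arbitrary cut.

In an elementary extension of $\mathcal R$ or $\mathcal R_0$, write $u\preceq v$ if $|u|\le C|v|$ for some real $C$. Write $u\asymp v$ if $u\preceq v\preceq u$, and $u\prec v$ if $v\preceq u$ fails. We use three published facts.

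**F1.** The structures $\mathcal R_0$ and $\mathcal R$ are o-minimal [20, 21]. So they have $\mathcal C^1$ cell decompositions, definable closures are elementary substructures, and definable families of sets are VC classes (see [19]).

**F2.** For each tame function there are finitely many compositions of $\exp$, $\log$ and $\mathcal R_0$-definable functions such that, at every point, it agrees with one of them [20, 21].

**F3.** The structure $\mathcal R_0$ is polynomially bounded [20, 21], and therefore satisfies the valuation inequality [18]. That is, let $M$ be an elementary extension of $\mathcal R_0$, and let $e_0,\dots,e_s$ be nonzero elements of the $\mathcal R_0$-definable closure of $M$ and $s$ further elements. Then $\prod_j|e_j|^{q_j}\asymp\mu$ for some $\mu\in M$ and real numbers $q_j$, not all zero.

Let $M\subset N$ be elementary extensions of $\mathcal R$, with $M$ elementary in $N$, and let $x_0\in N\setminus M$. By o-minimality, an $M$-definable property of $x_0$ holds on an open interval containing $x_0$ with endpoints in $M\cup\{\pm\infty\}$. Such an interval meets $M$.

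Consider the field

$$\mathbb K=\{u(x_0):u\text{ is an }M\text{-definable function}\}.$$

Each such $u$ is $\mathcal C^1$ near $x_0$, and two such functions which agree at $x_0$ agree near $x_0$. Differentiation therefore defines a derivation $u\mapsto u'$ on $\mathbb K$, which vanishes on $M$. For $e\ne0$, put $e^\dagger=e'/e$. We say that $e\ne0$ is *new* if there is no $\mu\in M$ with $e\asymp\mu$.

LEMMA 4. *Let* $e,\bar e\in\mathbb K$ *be new.*

(a) *If* $u\in\mathbb K$ *and* $u\preceq1$, *then* $u'\prec e^\dagger$. *In particular,* $e^\dagger\neq0$.

(b) *If* $e^\dagger\prec\bar e^\dagger$, *then* $(e^\dagger/\bar e^\dagger)^\dagger\prec\bar e^\dagger$.

PROOF. (a) Suppose not. Then $|u|\le C$ and $|e^\dagger|\le C|u'|$ for a real $C$. These inequalities hold on an interval $I$ as above, on which we may also assume that $u$ and $e$ are $\mathcal C^1$, that $u$ is monotone and that $e\ne0$. The functions $Cu\pm\log|e|$ are monotone on $I$, in the same direction as $u$. So $\log|e|$ varies by at most $2C^2$ on $I$. For $x_1\in I\cap M$, we get $e(x_0)\asymp e(x_1)\in M$, a contradiction.

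(b) Let $u=e^\dagger/\bar e^\dagger\preceq1$. By (a), $u'\prec e^\dagger$. Divide by $u$. □

LEMMA 5. *Every* $g\in\mathbb K$ *lies in a subfield of* $\mathbb K$ *which is closed under the derivation and is the* $\mathcal R_0$-*definable closure of* $M$ *and finitely many elements.*

PROOF. By **F2**, there are $t_1=x_0,t_2,\dots,t_s$ with the following properties. If $\mathbb K_j$ denotes the $\mathcal R_0$-definable closure of $M\cup\{t_1,\dots,t_j\}$, then $t_{j+1}$ is the exponential or logarithm of an element of $\mathbb K_j$, and $g\in\mathbb K_s$. Discarding redundant terms, we may assume that $t_{j+1}\notin\mathbb K_j$.

The tuple $(t_1,\dots,t_j)$ is then independent over $M$, so it lies in an open cell of any $\mathcal R_0$-cell decomposition defined over $M$. Hence every function $\Phi$ which is $\mathcal R_0$-definable over $M$ is $\mathcal C^1$ near this tuple, and

$$\Phi(t_1,\dots,t_j)'=\sum_{i\le j}\partial_i\Phi(t_1,\dots,t_j)\,t_i'.$$

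Now $t_1'=1$, and $t_{j+1}'$ equals $t_{j+1}u'$ or $u'/u$ for some $u\in\mathbb K_j$. By induction, each $\mathbb K_j$ is closed under the derivation. □

PROPOSITION 1. *For every nonzero* $g\in\mathbb K$ *there is* $G\in\mathbb K$ *with* $G'\asymp g$.

PROOF. Suppose that there is no such $G$. Then $e_0=g$ is new, since $g\asymp\mu\in M$ would allow $G=\mu x_0$. Given a new $e_j$, define

$$e_{j+1}=g/e_j^\dagger.$$

It is new as well, since $e_{j+1}\asymp\mu\in M$ would allow $G=\mu\log|e_j|$. So the sequence is infinite.

Because $e_{j+1}'=g\,e_{j+1}^\dagger/e_j^\dagger$, we never have $e_{j+1}^\dagger\asymp e_j^\dagger$. Nor can we have $e_j^\dagger\prec e_{j+1}^\dagger$. Indeed, $e_{j+2}=e_{j+1}\,e_j^\dagger/e_{j+1}^\dagger$, so Lemma 4(b) would give

$$e_{j+2}^\dagger=e_{j+1}^\dagger+(e_j^\dagger/e_{j+1}^\dagger)^\dagger\asymp e_{j+1}^\dagger.$$

Therefore $e_{j+1}^\dagger\prec e_j^\dagger$ for all $j$.

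All the $e_j$ lie in the subfield given by Lemma 5. By **F3**, some product $u=\mu^{-1}\prod_{j\le s}|e_j|^{q_j}$, with exponents not all zero, satisfies $u\asymp1$. If $i$ is the first index with $q_i\neq0$, then

$$u'\asymp u^\dagger=\sum_jq_je_j^\dagger\asymp e_i^\dagger.$$

This contradicts Lemma 4(a). □

PROOF OF THEOREM 2. By the Tonelli theorem and induction, with $1+\delta$ replaced by $(1+\delta)^{1/k}$, it suffices to treat $k=1$. The set of $y$ for which $g(\cdot,y)=\infty$ on some interval is tame, and we put $J=\infty$ there. For other $y$, the function $g(\cdot,y)$ is infinite at finitely many points only. So we may assume that $g$ is finite.

For a tame function $G$, let $U_G$ be the tame set of points $(x,y)$ at which $g>0$, $\partial_xG$ exists and

$$\partial_xG\le g\le(1+\delta)\,\partial_xG.\tag{13}$$

We claim that finitely many sets $U_G$ cover $\{g>0\}$. If not, the compactness theorem of first-order logic gives a point $(x_0,y_0)$ in an elementary extension $N$, with $g(x_0,y_0)>0$, which lies in no $U_G$. Let $M$ be the definable closure of $\mathbb R\cup\{y_0\}$.

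If $x_0\in M$, then $x_0=\chi(y_0)$ for a tame $\chi$, and $G(x,y)=x\,g(\chi(y),y)$ satisfies (13) at $(x_0,y_0)$. If $x_0\notin M$, Proposition 1 gives a tame $G$ such that $g/\partial_xG$, evaluated at $(x_0,y_0)$, is infinitely close to a nonzero real $c$. Then $cG/(1+\delta/2)$ satisfies (13) there. Both cases are contradictory, so the claim holds.

Take a cell decomposition, with $x$ as last coordinate, compatible with this finite cover. For each $y$, it splits $\{g(\cdot,y)>0\}$ into boundedly many points and open intervals. The endpoints are tame functions of $y$, and on each interval (13) holds for one of the finitely many $G$. Let $J(y)$ be the sum of the increments of the corresponding functions $G(\cdot,y)$ over these intervals. These increments are limits in $[0,\infty]$, so $J$ is tame. Integrating (13) concludes the proof. □

**5. Networks proofs.** Under **N1**, (4) gives $cK\le h\le CK$. Also, $K$ is approximable by Theorem 2. So when $\lambda<\infty$, Lemma 3 shows that $V_K$ is regularly varying with the same index $\lambda$, and that $V_K/V$ stays between two positive constants near $0$.

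PROOF OF THEOREM 3. (i) Restricting the integral to $\{K\le1/n\}$ and applying the Jensen inequality gives $\mathrm E^\star F_n\le1-\log V_K(1/n)$. Conversely, let $p_n=P^\star(E_n)$. Apply the Jensen inequality conditionally on $E_n$ and on $E_n^c$. By Lemma 2 and $\mathrm E^\star B_n\le1$,

$$\mathrm E^\star\log B_n\le p_n\log\frac{v_n}{p_n}+(1-p_n)\log\frac1{1-p_n}\le(1-n^{-2})\log v_n+\log2.$$

With (11), this proves the first claim.

For the second, Gaussian integration gives

$$\mathrm E^\star[R_n(\theta)^\beta R_n(\theta')^\beta]=\Big(\int q\,\exp\Big\{-\frac\beta2(g_\theta^2+g_{\theta'}^2)+\frac{\beta^2}2(g_\theta+g_{\theta'})^2\Big\}\Big)^n.$$

By **N1**, as $\beta\to0$ this equals $\exp\{-n\beta(1+O(\beta))[K(\theta)+K(\theta')]\}$, uniformly in $\theta,\theta'$. The case $\theta'=\theta^\star$ gives the first moment.

As in (12), $\Lambda(s)=\int e^{-sK}d\pi$ is regularly varying at infinity with index $-\lambda$. So, for fixed $a>0$, the first two moments of $B_n(a\beta_n)/\Lambda(n\beta_n)$ tend to $a^{-\lambda}$ and $a^{-2\lambda}$. Hence

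$$\log B_n(a\beta_n)-\log\Lambda(n\beta_n)\to-\lambda\log a\qquad\text{in probability.}$$

The left-hand side is convex in $a$. Its derivative at $a=1$, which is $-\beta_nW_n$, lies between its left and right difference quotients. It therefore tends to $-\lambda$ in probability.

(ii) By [7], the volume of the fibers of a bounded globally subanalytic family is a polynomial in globally subanalytic functions of the parameter and their logarithms. In one variable, such functions have convergent Puiseux expansions. Consequently, if $J\ge0$ is globally subanalytic, then either $V_J$ vanishes near $0$, or

$$V_J(\varepsilon)\sim c\,\varepsilon^{\lambda'}\log^{m'-1}(1/\varepsilon)\tag{14}$$

with $\lambda'$ rational and $m'$ a positive integer.

Apply Lemma B.1, after rescaling, to the region under the graph of $qg_\theta^2/2$. It gives a function $J$, globally subanalytic in $(\theta,\theta^\star)$, with $J\le K\le CJ\log^k(C/J)$. For small $\varepsilon$,

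$$V_J\big(\varepsilon/\log^{k+1}(1/\varepsilon)\big)\le V_K(\varepsilon)\le V_J(\varepsilon).$$

By (14), $\lambda=\lambda'$ and $\log V(\varepsilon)=\lambda\log\varepsilon+O(\log\log(1/\varepsilon))$. The expansion of $F_n$ follows from Theorem 1(ii).

By Theorem 2, $V_J(\varepsilon)$ is within a factor $2$ of a tame function of $(\varepsilon,\theta^\star)$. So $\lambda$ is a tame function of $\theta^\star$. Its finite values form a tame subset of $\mathbb Q$, which must be finite by o-minimality.

(iii) We show that $K$ is semialgebraic. Fix which affine function attains each maximum in the networks $\varphi_\theta$ and $\varphi_{\theta^\star}$, breaking ties by a fixed rule. The inputs producing this pattern solve finitely many inequalities which are affine in $x$, with coefficients polynomial in $\theta$. On this set, $g_\theta(x)^2$ is a polynomial in $(x,\theta)$.

Integrate one coordinate of $x$ at a time, distinguishing cases according to the signs of the coefficients and to the inequalities which are binding. In each case, the limits of integration and the new constraints are affine in the remaining coordinates, and the new integrand is polynomial in them. All coefficients are rational in $\theta$. So $K$ is rational on each piece of a finite semialgebraic partition.

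Now (14) with $J=K$ is (2). The other claims follow from Theorem 1(iii) and (3). □

PROOF OF THEOREM 4. Here $\asymp$ means equality up to positive constant factors. The proof has four steps.

*Step* 1. Put $c_j=a_jw_j$ and $t_j=-b_j/w_j$, so that $\varphi_\theta(x)=\sum_jc_j(x-t_j)_+$. On $\Theta$, we have $t_j\in(1/4,3/4)$, and $c_1,-c_2,c_3$ lie in $(1/2,3)$. We use the coordinates $c_1,c_3$ and

$$t=t_1,\qquad u=t_3-t_1,\qquad s=(s_1,s_2)=\Big(\sum_jc_j,\sum_jc_jt_j\Big).$$

For fixed $w$, the change from $(a,b)$ to these coordinates has Jacobian $|c_2|$. So their prior density is bounded, has bounded support, and is bounded below near the image of $\theta^\star$.

Write $\varphi_\theta=\zeta_\theta+\xi_\theta$, where $\zeta_\theta$ is the function with the same $(c_1,c_3,t,u)$ and $s=0$. It is a tent supported between $t_1$ and $t_3$, of height $c_1c_3|u|/(c_1+c_3)$. Since $c_2(x-t_2)_+=\min\{0,c_2x-c_2t_2\}$, we have $|\xi_\theta(x)|\le|s_1x-s_2|\le C|s|$. On $[3/4,1]$, $\varphi_\theta(x)=s_1x-s_2$, so $\|\varphi_\theta\|_2\ge c|s|$. It follows that

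$$h\asymp K\asymp|s|^2+|u|^3,\qquad V_K(\varepsilon)\asymp\varepsilon^{4/3}.\tag{15}$$

By Theorem 3(iii), (2) holds with $\lambda=4/3$ and $m=1$.

*Step* 2. We bound $B_n$ from below. For $\eta,\kappa\in(0,1)$, let $r_n=\kappa(n^{-1}\log n)^{1/3}$ and

$$S_n=\{|s|\le\eta n^{-1/2},\ r_n/2\le|u|\le r_n\},\qquad Q_n=\frac1{\pi(S_n)}\int_{S_n}R_n\,d\pi.$$

In this step, constants do not depend on $\eta$ or $\kappa$, and $n$ is large. We have $\pi(S_n)\asymp\eta^2r_n/n$, and the conditional density of $t$ given $S_n$ is at most $C$. For $\theta,\theta'\in S_n$,

$$\mathrm E^\star[R_n(\theta)R_n(\theta')]=\Big(\int_0^1e^{\varphi_\theta\varphi_{\theta'}}\Big)^n\le\exp\Big\{2n\int_0^1|\varphi_\theta\varphi_{\theta'}|\Big\}.$$

The two tents have disjoint supports if $|t-t'|>2r_n$. So the exponent is at most

$$Cnr_n^3\,\mathbb 1\{|t-t'|\le2r_n\}+C\sqrt n\,r_n^2+C\eta^2,$$

and the middle term tends to $0$. Thus

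$$\mathrm E^\star Q_n=1,\qquad\mathrm E^\star Q_n^2\le e^{C\eta^2+o(1)}\big(1+Cr_nn^{C\kappa^3}\big).$$

Fix $\kappa$ with $C\kappa^3<1/3$. By the Chebyshev inequality,

$$\limsup_nP^\star\{Q_n<1/2\}\le4(e^{C\eta^2}-1).\tag{16}$$

Since $B_n\ge\pi(S_n)Q_n$ and $\eta$ is arbitrary, $F_n\le\frac43\log n-\frac13\log\log n+O_P(1)$.

*Step* 3. We bound $B_n$ from above. Let $\widehat s$ be the least squares estimator of $s$ computed from the observations with $X_i\ge3/4$. Let $E_n'$ be the event that $\widehat s$ is well defined and $|\widehat s|\le Ln^{-1/2}$.

Under $P_\theta$, the law of $\widehat s-s$ does not depend on $\theta$, and $\widehat s-s=O_P(n^{-1/2})$. So $P^\star(E_n')$ is close to $1$ for large $L$ and $n$. Moreover, $P_\theta(E_n')$ depends only on $s$, and the Fubini theorem gives $\int P_\theta(E_n')\,ds\le4L^2/n$.

By (7) and (15), $P_\theta(E_n)\le n^{-2}$ when $|u|^3\ge Cn^{-1}\log n$. Hence

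$$\mathrm E^\star[B_n\mathbb 1_{E_n\cap E_n'}]=\int P_\theta(E_n\cap E_n')\,d\pi\le\frac{CL^2}n\Big(\frac{\log n}n\Big)^{1/3}+n^{-2}.$$

The Markov inequality completes the proof of (5).

*Step* 4. By (15), there is $\gamma>0$, independent of $\eta$, such that $\rho^n\le n^{-\gamma}$ on $S_n$. On this set,

$$\mathrm E^\star[R_n\mathbb 1\{R_n\le n^\gamma\}]\le n^{\gamma/2}\,\mathrm E^\star\sqrt{R_n}\le n^{-\gamma/2}.$$

So the contribution of $\{R_n\le n^\gamma\}$ to $Q_n$ tends to $0$ in probability. When it is at most $1/4$ and $Q_n\ge1/2$, we have $B_n(\beta)\ge n^{\gamma(\beta-1)}\pi(S_n)/4$ for all $\beta>1$. Together with (16), this proves (6). □

Consider finally the model made of the tents $\zeta_\theta$ alone, with $(c_1,c_3,t,u)$ uniform on a small box centered at $(1,1,1/2,0)$. Here $V(\varepsilon)\asymp\varepsilon^{1/3}$. Step 2, without the coordinate $s$, gives $F_n\le-\log V(n^{-1}\log n)+O_P(1)$. This model therefore attains the left-hand side of (3).

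## APPENDIX A: CONSTRUCTION OF THE EVENTS $E_n$

Bounded statistics indexed by a VC class are used for Hellinger testing in [1]. The symmetrization with a quadratic offset is taken from [14]. The suprema below are universally measurable, since the functions involved are jointly Borel.

PROPOSITION A.1. *Under* **A**, *there are a constant* $A$ *and events* $E_n$ *satisfying* (7).

PROOF. Let $T_\theta=(f_\theta-f^\star)/(f_\theta+f^\star)\in[-1,1]$, with $0/0=0$, and $\Delta=\int T_\theta^2(f_\theta+f^\star)$. Then

$$P_\theta T_\theta-P^\star T_\theta=P_\theta T_\theta^2+P^\star T_\theta^2=\Delta\ge\int(\sqrt{f_\theta}-\sqrt{f^\star})^2\ge h(\theta).\tag{17}$$

Treating the normalizing constant as a free parameter places the subgraphs of the $T_\theta$ in a tame family, which is a VC class by **F1**. By Theorem 2.6.7 in [22], there is $\nu$ with the following property. Given any $2n$ points, the vectors of values of the $T_\theta$ at these points have a $1$-net for the $\ell^1$ norm with at most $Cn^\nu$ elements.

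Put $U_\theta=T_\theta-T_\theta^2/8$ and

$$\Xi_n=\sup_\theta\Big\{\sum_{i=1}^nU_\theta(Z_i)-nP^\star(T_\theta+T_\theta^2/8)\Big\}.$$

Let $(Z_i')$ be an independent copy of the sample and $(\sigma_i)$ independent random signs. By the Jensen inequality and symmetry,

$$\mathrm E^\star e^{\Xi_n/8}\le\mathrm E\sup_\theta\exp\sum_{i=1}^n\Big\{\frac{\sigma_i[T_\theta(Z_i)-T_\theta(Z_i')]}8-\frac{T_\theta(Z_i)^2+T_\theta(Z_i')^2}{64}\Big\}.$$

Condition on both samples. Passing to the net changes the exponent by at most $1$. For a fixed element of the net, the expectation over the signs is at most $1$, because $\cosh((x-y)/8)\le e^{(x^2+y^2)/64}$. Hence $\mathrm E^\star e^{\Xi_n/8}\le Cn^\nu$. For $A$ large enough, the event $E_n=\{e^{\Xi_n/8}\le n^A\}$ satisfies the first half of (7).

Now fix $\theta$. We use $e^{-x}\le1-x+x^2$ for $|x|\le1$, the bound $U_\theta^2\le2T_\theta^2$, and (17). The Chernoff bound gives

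$$P_\theta(E_n)\le n^A\exp\Big\{\frac n8P^\star(T_\theta+T_\theta^2/8)\Big\}\big(P_\theta e^{-U_\theta/8}\big)^n\le n^A\exp\Big\{-\frac{7n\Delta}{64}+\frac{2n\Delta}{64}\Big\}.$$

This is at most $n^Ae^{-nh(\theta)/16}$. □

## APPENDIX B: SUBANALYTIC VOLUMES

LEMMA B.1. *Let* $S\subset[0,1]^k\times\mathbb R^l$ *be globally subanalytic, and let* $|S_y|$ *be the volume of its fiber over* $y$. *There is a globally subanalytic* $J\geq0$ *such that*

$$J(y)\le|S_y|\le CJ(y)\log^{k-1}(e/J(y)),$$

*where the right-hand side is* $0$ *if* $J(y)=0$.

PROOF. For $k=1$, the fiber consists of boundedly many points and intervals with globally subanalytic endpoints, and $J(y)=|S_y|$ works.

For $k>1$, let $\ell(x',y)\le1$ be the length of the fiber of $S_y$ over $x'\in[0,1]^{k-1}$. Let $J_1(t,y)$ be the function given by the induction hypothesis for the sets $\{x':\ell(x',y)>t\}$. Put $J(y)=\sup_{0<t\le1}tJ_1(t,y)$. The Markov inequality gives $J(y)\le|S_y|$. If $J(y)=0$, all these sets are null and $|S_y|=0$.

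Otherwise, $J_1\le J/t$, and $x\log^{k-2}(e/x)$ is increasing on $(0,1]$ up to a constant factor. Therefore

$$|S_y|=\int_0^1|\{\ell>t\}|\,dt\le J+C\log^{k-2}(e/J)\int_J^1\frac Jt\,dt\le CJ\log^{k-1}(e/J).\qquad\square$$
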